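# The Target Discounted-Sum Problem for Small Discount Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given rationals $0<\lambda<1$, $a$, $b$ and $t$, the *target discounted-sum problem* asks whether $t$ is the $\lambda$-discounted sum of an infinite sequence over $\{a,b\}$. It is known to be decidable when $\lambda\ge\frac12$ and when $\frac1\lambda$ is an integer.

We solve the problem in polynomial time whenever $\lambda$ is small relative to the input size $n$, whether or not $\frac1\lambda$ is an integer. For an absolute constant $C$, it suffices that $\lambda\le 2^{-C\sqrt{n\log n}}$. For $\lambda=\frac qp$ with $q\le p^{1-\varepsilon}$, it suffices that $\lambda\le n^{-C^2/\varepsilon}$. In these ranges every solution is eventually periodic, and the finite version of the problem is also in PTIME.

Under a stronger bound on $\lambda$, we solve the problem with many weights and an $\omega$-regular constraint, as well as the universality and exact-value problems of nondeterministic discounted-sum automata. The unrestricted problem remains open.

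## 1 Introduction

Discounted summation is a standard way of assigning values to infinite behaviours of games, Markov decision processes and automata. Optimizing such a value is well understood. Hitting a prescribed value is not, even in the following bare setting.

**Definition 1** (TDS, TDS$^F$ [3]). An instance consists of a rational *discount factor* $0<\lambda<1$, rational *weights* $a,b$, and a rational *target* $t$. A *solution* is a sequence $v_0v_1\cdots$ over $\{a,b\}$ with $\sum_i v_i\lambda^i=t$. TDS asks whether there is an infinite solution, and TDS$^F$ whether there is a finite one.

Boker, Henzinger and Otop [3], who attribute the question to Raskin, solved TDS for $\lambda\ge\frac12$. They also placed three problems in PSPACE: TDS for integral $\frac1\lambda$, TDS restricted to eventually-periodic solutions, and TDS$^F$. Later work solved a stochastic variant [1], and showed that with a large constant number of weights the problem is PSPACE-complete already for $\lambda=\frac13$ [12].

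TDS itself is still open [1, 2], and we know of no decidability result for $\lambda<\frac12$ with nonintegral $\frac1\lambda$. The obstacle is that a rational target might have a solution that is not eventually periodic.

We rule out such solutions when $\lambda$ is small. Throughout, $\lambda=\frac qp$ is in lowest terms, $\beta=\frac1\lambda$, and logarithms are binary. The *size* $n\ge2$ of an instance is the total bit length of its discount factor, weights and target. Our main result (Theorems 9 and 11) is that, for an absolute constant $C$, both TDS and TDS$^F$ are in PTIME on all instances that satisfy

$$\log\beta\ \ge\ C\sqrt{\log p\cdot\log n}\tag{A}$$

or

$$\beta\ \ge\ C\,q\sqrt n .\tag{B}$$

Since $\log p\le n$, condition (A) holds for every $\lambda\le2^{-C\sqrt{n\log n}}$. If $q\le p^{1-\varepsilon}$, it holds for every $\lambda\le n^{-C^2/\varepsilon}$. Condition (B) has a small explicit constant (Theorem 6). With $\lambda=\frac2{1001}$ and weights $0,1$, for example, we cover all targets whose denominator has up to a thousand decimal digits.

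Within these ranges, the polynomial bound improves on [3] even for integral $\beta$. It cannot be obtained by waiting for the solution to cycle, because the period may be superpolynomial (Example 10).

For $k\ge2$ arbitrary rational weights and $\beta\ge(Cq\sqrt n)^{k-1}$, we show that the solutions form an $\omega$-regular language. This puts the constrained problem with many weights in PSPACE (Theorem 13). In the same range we decide universality and exact value for nondeterministic discounted-sum automata (Theorem 14). These problems were known to be decidable for integral $\beta$ (see [2]), and universality also when no infinite weight sequence attains the threshold [3].

We work with the *gaps* of [3], but look for a linear dependence among them instead of a repetition. The determinant argument behind (B) adapts Pisot's proof that $\theta$ is algebraic if all the numbers $\xi\theta^i$ are close enough to integers [9]; see also [5]. It needs $p>q^2$. To pass this limit we apply it to the powers of the generating function of the digits, as is customary in transcendence proofs, and obtain an approximate algebraic equation. We then prove a finite version, with polynomial bounds, of Fatou's theorem [6] that an algebraic power series with bounded integer coefficients is rational. That proof follows the contour-and-determinant method of Pólya and Carlson [10, 4].

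We do not settle TDS. For a fixed $\lambda$, our conditions cover targets only up to a certain size, and they say nothing about, for instance, $\lambda=\frac25$.

## 2 Problem Restrictions and Extensions

### Restrictions

As in [3], we reduce to the weights $0$ and $1$ and start sums with $\lambda^1$. Thus TDS$_{01}$ asks whether $t=\sum_{i\ge1}w_i\lambda^i$ for some $w\in\{0,1\}^\omega$.

We assume $a\neq b$. Otherwise TDS is a single equality test, and TDS$^F$ requires at most testing whether a given rational is a power of $\lambda$.

**Proposition 2.** *Let $t^*=\frac{-\lambda a}{(1-\lambda)(b-a)}$ and $t'=t^*+\frac{\lambda t}{b-a}$, and write $v_{i-1}=a+(b-a)w_i$ with $w_i\in\{0,1\}$. An infinite sequence $v$ is a solution iff $t'=\sum_{i\ge1}w_i\lambda^i$. A sequence $v$ of length $h$ is a solution iff $t'=\sum_{i=1}^hw_i\lambda^i+\lambda^ht^*$.*

*Proof.* We have $\frac{\lambda}{b-a}\sum_{i<h}v_i\lambda^i=-(1-\lambda^h)t^*+\sum_{i=1}^hw_i\lambda^i$. This gives the finite case, and its limit gives the infinite case. ∎

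Both $t'$ and $t^*$ have $O(n)$ bits.

### Extensions

**Definition 3** (GTDS, CGTDS [3]). GTDS is TDS with an arbitrary finite set of rational weights. In CGTDS, the solution must in addition belong to the language of a given $\omega$-regular expression.

Here too we start sums with $\lambda^1$, which amounts to multiplying the target by $\lambda$. The size $n$ does not count the constraint.

## 3 TDS as a Question on Linear Recurrences

We recall the exploration of a target and prove two lemmas. The first produces linear dependences. The second shows that a linear dependence on a long enough prefix guarantees a solution.

### Gaps and explorations

The *gaps* of a sequence $w_1w_2\cdots$ with respect to a target $t$ are $g_0=t$ and $g_i=\beta g_{i-1}-w_i$. They satisfy

$$t=\sum_{j=1}^iw_j\lambda^j+\lambda^ig_i.\tag{1}$$

Hence an infinite sequence is a solution iff its gaps are bounded, and then $g_i=\sum_{j\ge1}w_{i+j}\lambda^j$.

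In Sections 3 and 4 we consider TDS$_{01}$ with $\lambda<\frac14$, and $d$ denotes the denominator of the target. Then $g_i\in\frac1{dq^i}\mathbb Z$. Call a gap *small* if its absolute value is at most $2\lambda$. The *exploration of $t$ lasts $M$ steps* if there are digits $w_1,\dots,w_M\in\{0,1\}$ for which $g_0,\dots,g_M$ are all small.

Since $4\lambda<1$, at most one digit keeps the gap small at each step. So the digits are unique, and $M$ steps take time polynomial in $M$ and $n$. All gaps of a solution are small. Therefore $t$ has a solution iff its exploration lasts forever.

### Dependence of short sequences

**Lemma 4.** *Let $\Delta$ be a positive integer. Consider $N$ rational vectors $(x_0,\dots,x_R)$, each satisfying*

$$x_0\in\tfrac1\Delta\mathbb Z,\qquad \beta x_{j-1}-x_j\in\mathbb Z\ \ (1\le j\le R),\qquad |x_j|\le\delta\ \ (0\le j\le R).$$

*If $\Delta(\delta\sqrt N)^N<1$, then the vectors are linearly dependent over $\mathbb Q$.*

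*Proof.* Integer combinations of the vectors retain the first two properties. So the first nonzero entry of such a combination is a multiple of $\frac1\Delta$ if it is in position $0$, and is an integer otherwise.

Suppose that the vectors are independent. Take them as the rows of a matrix, and bring it to echelon form by unimodular integer row operations. The $N\times N$ minor on the pivot columns is the product of the pivots, so its absolute value is at least $\frac1\Delta$. The operations preserve this absolute value. In the original matrix it is at most $(\delta\sqrt N)^N$ by Hadamard's inequality, a contradiction. ∎

### From a recurrence to a solution

A word $w_1\cdots w_M$ *has a recurrence of order $r$* if there are rationals $e_0,\dots,e_r$, not all zero, with $\sum_{l=0}^re_lw_{i-l}=0$ for all $r<i\le M$. Equivalently, for some nonzero $E\in\mathbb Q[z]$ of degree at most $r$, the product $E(z)\sum_iw_iz^i$ has no terms of degrees $r+1,\dots,M$.

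**Lemma 5.** *Let $r\ge1$ and $M\ge r(r+2+\log(pd))$. Suppose that the exploration of $t$ lasts $M$ steps and that its digits have a recurrence of order $r$. Then $t$ has an eventually-periodic solution $v$. Moreover, one can compute in polynomial time from these digits rationals $c_1,\dots,c_r$ such that*

$$v_i=c_1v_{i-1}+\dots+c_rv_{i-r}\quad\text{for all }i>r.\tag{2}$$

*Proof.* Find a recurrence by linear algebra, and solve it for the term whose coefficient is the first nonzero $e_l$. This gives an equation of the form (2) that the digits satisfy for $r<i\le M-r$. Let $v$ be the infinite rational sequence that starts with $w_1,\dots,w_r$ and satisfies (2). Then $v_i=w_i$ for $i\le M-r$.

*The sequence $v$ is binary.* The sequences satisfying (2) form a shift-invariant space of dimension $r$. Together with their pairwise termwise products, they span a shift-invariant space of dimension at most $r^2+r$. This space contains $(v_i^2-v_i)_i$, which therefore satisfies, by Cayley–Hamilton, a monic recurrence of order at most $r^2+r$. Its first $M-r\ge r^2+r$ terms vanish, so all its terms vanish. Thus $v\in\{0,1\}^\omega$. Each digit is determined by the previous $r$ digits, so $v$ is eventually periodic.

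*Its value $t_v$ equals $t$.* Write $\sum_iv_iz^i=B(z)/A(z)$ in lowest terms, with $A(0)=1$. By (2), both degrees are at most $r$. By eventual periodicity, $A$ divides some $1-z^T$. Hence $A\in\mathbb Z[z]$, its roots lie on the unit circle, and $B\in\mathbb Z[z]$. The denominator of $t_v=B(\lambda)/A(\lambda)$ is therefore at most $p^r|A(\lambda)|\le(2p)^r$. Applying (1) to both $t$ and $t_v$ at position $M-r$ gives

$$|t-t_v|\le4\lambda\cdot\lambda^{M-r}<4^{-(M-r)}\le(pd)^{-2r}\le\frac1{d(2p)^r}.$$

This forces $t=t_v$. ∎

## 4 TDS – Analysis and Results

We first treat discount factors with a small numerator, where Lemma 4 applies directly to the gaps. For general numerators we derive an approximate algebraic equation and turn it into a recurrence. We end with finite sequences.

### Small numerators

**Theorem 6.** *Consider a TDS$_{01}$ instance and an integer $r\geq1$ with $d\le2^r$ and $\beta\ge4q\sqrt{r+1}$. The instance has a solution iff its exploration lasts $M=\lceil r(r+2+\log(pd))\rceil$ steps. The solution is then eventually periodic.*

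*Proof.* Suppose that the exploration lasts $M$ steps. Apply Lemma 4 to the $N=r+1$ vectors $(g_{i+j})_{0\le j\le M-r}$, for $0\le i\le r$, with $\Delta=dq^r$ and $\delta=2\lambda$. Its condition holds because

$$\Delta(\delta\sqrt N)^N\le(2q)^r(2q)^{-(r+1)}<1.$$

We get a nontrivial relation $\sum_ic_ig_{i+j}=0$ for $0\le j\le M-r$. As $w_{i+j}=\beta g_{i+j-1}-g_{i+j}$, it follows that $\sum_ic_iw_{i+j}=0$ for $1\le j\le M-r$. This is a recurrence of order $r$, and Lemma 5 applies. The converse is immediate. ∎

### An approximate algebraic equation

In the last proof, every additional vector multiplied $\Delta$ by $q$. Using $K$ powers of the generating function provides $K$ vectors for each such factor.

**Lemma 7.** *Let $m\ge\max(4,\log(pd))$ be an integer with $(\log\beta)^2\ge300\log p\,\log m$, and let $R=m^{40}$. Suppose that the exploration of $t$ lasts $2R$ steps, and put $f(z)=\sum_{i=1}^Rw_iz^i$. Then there is a nonzero $P\in\mathbb Q[z,y]$, of degree at most $m$ in each variable, such that $z^R$ divides $P(z,f(z))$.*

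*Proof.* Let $K=\lceil2\log p/\log\beta\rceil$. Since $p\ge\beta$, we have $\log\beta\ge300\log m$ and $K\le3\log p/\log\beta\le m$. Also $q^{1/K}\le\sqrt\beta$. Define

$$F(z)=\sum_{i=1}^{2R}w_iz^i+\beta g_{2R}\,z^{2R+1}.$$

By (1), $F(\lambda)=t$. The absolute values of the coefficients of $F$ sum to at most $2R+2\le m^{41}$.

For $1\le s\le K$, let $F_{s,i}$ be the coefficient of $z^i$ in $F^s$. It is an integer for $i\le2R$. Put $G_s(i)=\sum_{l\ge1}F_{s,i+l}\lambda^l$. Then

$$G_s(0)=t^s,\qquad\beta G_s(i-1)-G_s(i)=F_{s,i},\qquad|G_s(i)|\le\lambda m^{41K}.$$

Apply Lemma 4 to the $N=Km$ vectors $(G_s(i+j))_{0\le j\le R}$, for $1\le s\le K$ and $0\le i<m$. We may take $\Delta=d^Kq^m$ and $\delta=\lambda m^{41K}$. The condition of the lemma holds because

$$\Delta^{1/N}\delta\sqrt N\le d^{1/m}q^{1/K}\lambda m^{41K+1}\le\beta^{-1/2}m^{43K}\le\beta^{-1/2+129/300}<1.$$

So the vectors satisfy a nontrivial relation, with coefficients $c_{s,i}$. As in Theorem 6, it yields $\sum_{s,i}c_{s,i}F_{s,i+j}=0$ for $1\le j\le R$. In other words, $\sum_{s,i}c_{s,i}z^{m-i}F^s$ has no terms of degrees $m+1,\dots,m+R$. Let $P_0(z)$ be its part of degree at most $m$, and set

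$$P(z,y)=\sum_{s,i}c_{s,i}z^{m-i}y^s-P_0(z).$$

Then $P\neq0$ and $z^R$ divides $P(z,F)$. Finally, $F\equiv f\pmod{z^R}$. ∎

### A finite version of Fatou's theorem

The next lemma does not involve $\lambda$. The idea is that an algebraic function has few singularities, and that away from them a Cauchy integral can be moved outside the unit circle. Windows of consecutive coefficients therefore lie very close to a space of low dimension. Being integral, they must lie in a hyperplane.

**Lemma 8.** *There is an absolute constant $m_0\geq4$ with the following property. Let $m\ge m_0$ be an integer, $R=m^{40}$, $M=m^{30}$, and $f=\sum_{i=1}^Rw_iz^i$ with $w_i\in\{0,1\}$. Suppose that $z^R$ divides $P(z,f(z))$ for a nonzero $P\in\mathbb Q[z,y]$ of degree at most $m$ in each variable. Then $w_1\cdots w_M$ has a recurrence of order $m^{14}$.*

*Proof.* All estimates below are for sufficiently large $m$. We write $\|\cdot\|$ for the sum of the absolute values of the coefficients of a polynomial, and set

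$$H=2^{m^4},\qquad\eta=2^{-m^7},\qquad N=m^8,\qquad\varepsilon=1/N.$$

*Step 1: A monic equation with distinct roots.* The divisibility is a homogeneous linear system in the $(m+1)^2$ coefficients of $P$. Its entries are integers of absolute value at most $R^m$. By Cramer's rule we may assume that $P\in\mathbb Z[z,y]$ and $\|P\|\le2^{O(m^3\log m)}$.

Counted with multiplicity, $P$ has at most $2m$ nonconstant irreducible factors in $\mathbb Z[z,y]$. For one of them, $P_1$, the polynomial $P_1(z,f)$ vanishes at $0$ to order at least $\frac R{2m}$. This exceeds $m$, so $P_1$ involves $y$. Mahler's inequality [8] states that $\|P_1\|\,\|P_2\|\le2^{\deg_zP+\deg_yP}\|P\|$ whenever $P=P_1P_2$. Thus $\|P_1\|\le2^{O(m^3\log m)}$.

Write $P_1=\sum_{s=0}^\nu A_s(z)y^s$, where $1\le\nu\le m$ and $A:=A_\nu\ne0$. Define

$$u=Af,\qquad Q(z,y)=A^{\nu-1}P_1(z,y/A)=y^\nu+\sum_{s<\nu}A_sA^{\nu-1-s}y^s.$$

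Then $u\in\mathbb Z[z]$ and $\|u\|\le H$. The roots of $Q(z,\cdot)$ have absolute value at most $2\max_s|A_s(z)|$. This is at most $H$ for $|z|\le2$, and is $O(|z|^m)$ as $z\to\infty$. Hence the discriminant $D\in\mathbb Z[z]$ of $Q$ with respect to $y$ has degree at most $m^3$. It is nonzero because $Q$ is irreducible over $\mathbb Q(z)$. (For $\nu=1$ we have $D=1$.)

The polynomial $Q(z,u(z))=A^{\nu-1}P_1(z,f)$ is bounded by $(2H)^\nu$ on the unit circle, and vanishes at $0$ to order at least $\frac R{2m}$. By the maximum principle, it is bounded by $(2H)^\nu e^{-m^9/2}$ on the circle $|z|=e^{-1/M}$. At each point of that circle, therefore, some root of $Q(z,\cdot)$ is within $2He^{-m^8/2}\le\eta$ of $u(z)$.

*Step 2: Moving the contour.* Let $\Theta\subset[0,2\pi]$ consist of $0$, $2\pi$, and the arguments of the nonzero roots of $D$. The points of $[0,2\pi]$ at distance at least $\varepsilon$ from $\Theta$ form at most $m^3+1$ disjoint closed intervals. For each such interval $J$, consider the rectangle

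$$T_J=\{\sigma+\mathrm i\theta:\ -1/M\le\sigma\le\varepsilon,\ \theta\in J\}.$$

For $\zeta\in T_J$, the point $z=e^\zeta$ satisfies $\frac12\le|z|\le2$ and is at distance at least $\varepsilon/4$ from every root of $D$. The leading coefficient of $D$ is a nonzero integer, so $|D(z)|\ge(\varepsilon/4)^{m^3}$. Any two roots of $Q(z,\cdot)$ are thus at distance at least

$$(\varepsilon/4)^{m^3}(2H)^{-m^2}>3\eta.$$

It follows that the roots are holomorphic functions of $\zeta$ near $T_J$. At each point of the left side of $T_J$, exactly one of them is within $\eta$ of $u(e^\zeta)$. By continuity, it is the same function $y_J$ along the whole side.

Let $u_j$ be the coefficient of $z^j$ in $u$, where $m^{13}\le j\le M$. Cauchy's formula reads

$$u_j=\frac1{2\pi\mathrm i}\int_{-1/M}^{-1/M+2\pi\mathrm i}u(e^\zeta)\,e^{-j\zeta}\,d\zeta.$$

Note that $|e^{-j\zeta}|<3$ whenever $\operatorname{Re}\zeta\ge-1/M$. On the left side of each $T_J$, replace $u(e^\zeta)$ by $y_J(\zeta)$. The total error is at most $3\eta$. Then replace that side by the other three sides of $T_J$. The right sides together contribute at most $He^{-j\varepsilon}\le He^{-m^5}$.

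What remains consists of the horizontal sides and the unchanged parts of the original segment. Its length is at most $4\pi$, and the functions $u$ and $y_J$ integrated on it are bounded by $H$. We obtain a complex measure $\mu$, independent of $j$ and of total variation at most $2H$, such that

$$\Big|u_j-\int e^{-j\zeta}\,d\mu(\zeta)\Big|\le\frac1H\qquad(m^{13}\le j\le M).\tag{3}$$

Every $\zeta$ in the support of $\mu$ has $\operatorname{Re}\zeta\ge-1/M$ and is within $2\varepsilon$ of $\mathrm i\theta$ for some $\theta\in\Theta$.

*Step 3: Dependence of the windows.* For $m^{13}\le j\le M-N+1$, consider the window $U_j=(u_{j+l})_{0\le l<N}\in\mathbb Z^N$. Let $V\subseteq\mathbb C^N$ be spanned by the vectors $(l^\tau e^{-\mathrm il\theta})_{0\le l<N}$, for $\theta\in\Theta$ and $0\le\tau<m^4$. Then $\dim V\le(m^3+2)m^4\le N/4$.

For $\zeta$ and $\theta$ as at the end of Step 2, write

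$$e^{-(j+l)\zeta}=e^{-j\zeta}\,e^{-\mathrm il\theta}\,e^{-l(\zeta-\mathrm i\theta)}.$$

Since $|l(\zeta-\mathrm i\theta)|\le2$, the first $m^4$ terms of the exponential series approximate the last factor to within $H^{-3}$. Substituting in (3), we find a vector of $V$ that differs from $U_j$ by at most $2/H$ in each coordinate. So the component of $U_j$ orthogonal to $V$ has Euclidean norm at most $2\sqrt N/H$. Its component in $V$ has norm at most $\sqrt NH$.

Take any $N$ windows, split each into these two components, and expand their determinant into $2^N$ terms. A nonzero term has at most $N/4$ rows from $V$. By Hadamard's inequality, the determinant has absolute value at most

$$2^N(\sqrt NH)^{N/4}(2\sqrt N/H)^{3N/4}\le\big(4\sqrt{N/H}\big)^N<1.$$

It is an integer, so it is zero. Hence some nonzero $b\in\mathbb Q^N$ is orthogonal to all the windows.

Let $E(z)=A(z)\sum_{l<N}b_lz^{N-1-l}$. The coefficient of $z^{j+N-1}$ in $Ef$ is $\sum_lb_lu_{j+l}=0$. Thus $Ef$ has no terms of degrees $m^{13}+N-1,\dots,M$. As $E\ne0$ and $\deg E\le m+N$, this gives a recurrence of order $m^{14}$. ∎

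### Infinite sequences

**Theorem 9.** *There is an absolute constant $C$ such that TDS is decidable in polynomial time on the instances that satisfy (A) or (B). Every solution of such an instance is eventually periodic.*

*Proof.* Pass to TDS$_{01}$ by Proposition 2, so that $\log(pd)=O(n)$. For large $C$, both conditions imply $\lambda<\frac14$. Under (B), apply Theorem 6 with $r=\lceil\log(2d)\rceil$.

Under (A), let $m=\max(m_0,\lceil\log(pd)\rceil)$. Then $\log m=O(\log n)$, so for large $C$ we have $(\log\beta)^2\ge300\log p\log m$. Run the exploration for $2m^{40}$ steps. If it fails, there is no solution. Otherwise, by Lemmas 7 and 8, its first $m^{30}$ digits have a recurrence of order $m^{14}$. Since $m^{30}\ge m^{14}(m^{14}+2+m)$, Lemma 5 provides an eventually-periodic solution. It is the only solution, because the digits of the exploration are unique. ∎

The algorithm may accept long before a gap repeats.

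**Example 10.** Let $\ell_1,\dots,\ell_k$ be the first $k$ primes, and take

$$\lambda=\frac2{2k^2+1},\qquad t=\sum_{j=1}^k\frac{\lambda^j}{1-\lambda^{k\ell_j}}.$$

The size is $n=O(k^3\log^2k)$, so (B) holds for large $k$. The solution has $w_i=1$ iff $i\equiv j\pmod{k\ell_j}$ for some $j$. If $T$ is an eventual period then so is $kT$, and the positions congruent to $j$ modulo $k$ show that $\ell_j$ divides $T$. Hence $T\ge2^k$, which is superpolynomial in $n$.

### Finite sequences

We use the theorem of Kannan and Lipton [7]: given a rational square matrix $T$ and rational vectors $x,y$, one can decide in polynomial time whether $T^ix=y$ for some $i\ge0$.

**Theorem 11.** *TDS$^F$ is decidable in polynomial time on the instances that satisfy (A) or (B).*

*Proof.* By Proposition 2 and (1), we must decide whether a binary word, of some length $h$, leads from a given gap $g_0=t$ to a given gap $g_h=t^*$.

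The proof of Theorem 9 provides polynomially bounded $r$ and $M\ge\log d$ such that, if the exploration of $t$ lasts $M$ steps, then the conclusion of Lemma 5 holds. Choose a positive integer $c=O(n)$ with $\lambda^c|t^*|\le\lambda/2$.

Each length $h\le M+c$ is checked separately. A suitable word of length $h$ exists iff the exploration of $t-\lambda^ht^*$ lasts $h$ steps and is then at the gap $0$.

Now suppose that a suitable word has length $h>M+c$. For $i\le h-c$ we have $|g_i|\le\frac\lambda{1-\lambda}+\frac\lambda2\le2\lambda$. So the exploration of $t$ lasts $M$ steps, $t$ has a solution $v$, and $g_{h-c}$ is one of the gaps of $v$.

We can compute $g_{h-c}$ without knowing $h$. For $i\ge\log d$, the denominator of $g_i=\beta^it-\sum_{j\le i}w_j\beta^{i-j}$ is coprime to $p$. The two possible predecessors of a gap $g$ are $\lambda g$ and $\lambda(g+1)$. They differ by $\frac qp$, so at most one of them has such a denominator. Going back $c$ steps from $t^*$ thus leaves at most one candidate $g$ for $g_{h-c}$.

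If $v$ or $g$ does not exist, there is no long word. Otherwise it suffices to decide whether $g$ is a gap of $v$, since in that case $t^*$ is indeed reachable from $t$.

Explore $g$ for $r$ steps. If this fails, $g$ is not a gap of $v$. If it succeeds, let $y$ be the vector consisting of $g$ and the $r$ digits found. By (2) and the definition of gaps, the vectors $x_i=(g_i,v_{i+1},\dots,v_{i+r})$ along $v$ satisfy $x_{i+1}=Tx_i$ for a rational matrix $T$ computable in polynomial time. A gap determines the digits that follow it, so $g$ is a gap of $v$ iff $T^ix_0=y$ for some $i$. This is decided by [7]. ∎

## 5 Generalized TDS – Analysis and Results

With more than two weights there may be many solutions, including aperiodic ones, however small $\lambda$ is. We therefore bound the denominators of the gaps instead of looking for a recurrence.

For an integer $\kappa\ge1$ and a real $W\ge1$, a set of weights has *shape* $(\kappa,W)$ if there is an affine map $\alpha:\mathbb Q^\kappa\to\mathbb Q$ such that every weight $a$ equals $\alpha(x_a)$ for some $x_a\in\mathbb Z^\kappa$ of Euclidean norm at most $W$. There are two main cases:

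- Any $k\ge2$ rational weights have shape $(k-1,1)$, using the origin and the unit vectors.
- Any number of integer weights in $[-W,W]$ have shape $(1,W)$.

**Lemma 12.** *Consider an integer target and integer weights of shape $(\kappa,W)$. Let $B$ and $j$ be positive integers, and put $L=W\sqrt{j+2}$ and $\Lambda=(qL)^{\kappa j+2}$. Suppose that $\beta^j>B\Lambda$. If the gaps $g_0,\dots,g_h$ of a word all lie in $[-B,B]$, then they have a common denominator that is at most $\Lambda q^j$.*

*Proof.* Let $\Delta_i$ be the least common denominator of $g_0,\dots,g_i$, with $\Delta_{-1}=\Delta_0=1$. Since $\Delta_i$ divides $q\Delta_{i-1}$, it suffices to show that $\Delta_i\le\Lambda$ for $0\le i\le h-j$. For such $i$, define

$$X_i=(1,\ x_{w_{i+1}},\dots,x_{w_{i+j}},\ g_{i+j}/B)\in\mathbb Z^{\kappa j+1}\times\mathbb Q.$$

These vectors have norm at most $L$. As $g_i=\sum_{l=1}^j\lambda^l\alpha(x_{w_{i+l}})+\lambda^jg_{i+j}$, there is a single linear form $\psi$ with $\psi(X_i)=g_i$ for all $i$, whose last coefficient is $\lambda^jB$.

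Let $\Gamma_i$ be the lattice generated by $X_0,\dots,X_i$, and let $V_i$ be its covolume within its real span. Put $\Gamma_{-1}=\{0\}$ and $V_{-1}=1$. Note that $\psi(\Gamma_i)+\mathbb Z=\frac1{\Delta_i}\mathbb Z$. We follow the product $V_i\Delta_i$.

- If adding $X_i$ raises the rank, then $V_i\le LV_{i-1}$, so the product grows by a factor of at most $qL$. This happens at most $\kappa j+2$ times.
- Otherwise $V_{i-1}/V_i$ is the order of $\Gamma_i/\Gamma_{i-1}$. The form $\psi$ maps this group onto $(\frac1{\Delta_i}\mathbb Z)/(\frac1{\Delta_{i-1}}\mathbb Z)$. So $V_{i-1}/V_i\ge\Delta_i/\Delta_{i-1}$, and the product does not grow.

Hence $V_i\Delta_i\le\Lambda$.

Let $\pi$ delete the last coordinate. The lattice $\pi(\Gamma_i)$ consists of integer vectors, so its covolume is at least $1$. Suppose that $\pi$ has a nontrivial kernel on $\Gamma_i$, generated by $(0,\dots,0,y)$. Then $V_i$ is $|y|$ times the covolume of $\pi(\Gamma_i)$, so $V_i\ge|y|$. Moreover, $\lambda^jBy$ is a nonzero multiple of $\frac1{\Delta_i}$. This gives $V_i\Delta_i\ge\beta^j/B>\Lambda$, a contradiction.

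So $\pi$ is injective on $\Gamma_i$. An orthogonal projection does not increase volumes, whence $V_i\ge1$ and $\Delta_i\le\Lambda$. ∎

**Theorem 13.** *There is an absolute constant $C$ such that CGTDS is in PSPACE on the instances whose weights have a shape $(\kappa,W)$ with*

$$\beta\ge(CqW\sqrt n)^\kappa.\tag{4}$$

*The solutions of such an instance form an $\omega$-regular language. In particular, if there is a solution then there is an eventually-periodic one.*

*Proof.* Multiply the weights and the target by a common denominator. This preserves the shape, and each resulting integer has $O(n)$ bits. Choose a positive integer $B=2^{O(n)}$ with $B\ge|t|$ and $(\beta-1)B\ge|a|$ for every weight $a$.

By (4), $W\le\beta\le2^n$. So there is an integer $j\geq 2$ with $j=O(n)$ and $2^j>Bq^2W^2$. In the notation of Lemma 12, we then have $4^j>B(qL)^2$. For large $C$, condition (4) gives $\beta\ge4(qL)^\kappa$. Together these imply $\beta^j>B\Lambda$, so the lemma applies.

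If a gap exceeds $B$ then so do all later gaps, and the value of every finite or infinite continuation is below $t$. Symmetrically, after a gap below $-B$ all such values are above $t$.

Let $\mathcal G$ be the deterministic automaton that reads weights and stores the current gap while it is in $[-B,B]$. It has two sinks, *high* and *low*, for the two ways of leaving this interval. By Lemma 12, its reachable gaps have denominators at most $\Lambda q^j<p^j$. So $\mathcal G$ is finite, and each of its states has $O(n^2)$ bits.

An infinite sequence has value $t$ iff its run in $\mathcal G$ avoids both sinks. The product of $\mathcal G$ with a Büchi automaton for the constraint thus recognizes the solutions. An accepting lasso in it can be guessed step by step in polynomial space, and Savitch's theorem completes the proof. ∎

The linear dependence on $W$ is necessary for $\kappa=1$. For $q\ge2$ and weights $0,1,\dots,\lfloor\beta\rfloor$, the target $\frac1q$ has a solution, namely its greedy expansion [11]. In any solution, the $i$th gap has denominator $q^{i+1}$, so no solution is eventually periodic.

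## 6 Results on Discounted-Sum Automata

We follow the definitions of [3]. A *discounted-sum automaton* $\mathcal A$ is a nondeterministic finite automaton with a discount factor and rational weights on its transitions. A finite run is accepting if it ends in an accepting state, and all infinite runs are accepting. The value $\mathcal A(w)$ is the infimum of the discounted sums of the accepting runs on $w$.

Given a threshold $t$, the *exact-value* problem asks whether $\mathcal A(w)=t$ for some word $w$. The *$<$-universality* and *$\le$-universality* problems ask whether $\mathcal A(w)<t$, respectively $\mathcal A(w)\le t$, for all words $w$. Below, $n$ counts only the bits of $\lambda$, $t$ and the distinct weights. The number of states is unrestricted.

**Theorem 14.** *Under condition (4), the exact-value, $<$-universality and $\le$-universality problems of nondeterministic discounted-sum automata are decidable, over both finite and infinite words.*

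*Proof.* Build the automaton $\mathcal G$ of Theorem 13 for the weights of $\mathcal A$ and the given threshold. It compares the value of any weight sequence with the threshold. For a finite sequence, the comparison is given by the sign of the last gap, which the state of $\mathcal G$ determines. The value of an infinite sequence is below the threshold if *high* is reached, above it if *low* is reached, and equal to it otherwise.

Let $L_<$ and $L_\le$ be the sets of words on which $\mathcal A$ has an accepting run of value $<t$ and $\le t$, respectively. The product of $\mathcal A$ and $\mathcal G$ gives finite automata, or Büchi automata, for both sets.

Whenever a word has an accepting run, the infimum defining its value is attained. Indeed, a finite word has finitely many runs, and the runs on an infinite word form a compact set on which the value is continuous. Hence $L_<=\{w:\mathcal A(w)<t\}$ and $L_\le=\{w:\mathcal A(w)\le t\}$.

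The universality problems ask whether these languages are universal, and the exact-value problem asks whether $L_\le\setminus L_<$ is nonempty. All of these questions are decidable. ∎

## 7 Conclusions

When the discount factor satisfies (A) or (B), a polynomially long exploration decides the target discounted-sum problem, and every solution is eventually periodic. The finite version is in PTIME in the same ranges. Under condition (4), decidability extends to many weights, $\omega$-regular constraints and nondeterministic automata.

The natural next statement is that, for a fixed $\lambda<\frac12$, every solution of every rational target is eventually periodic. It would make TDS decidable, and we have not proved it for any nonintegral $\beta$. Our argument stops at the factor $\sqrt N$ in Lemma 4. The number $N$ of vectors must grow with the denominator of the target, while $\sqrt N$ must stay below $\beta$.

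## References

[1] N. Bertrand, P. Ghorpade, S. Rajasekaran, S. Rubin, M. Y. Vardi. The stochastic target discounted-sum problem. arXiv:2609.03670, 2026.

[2] U. Boker. Discounted-sum automata – reductions between the universality problems. *EXPRESS/SOS 2026*, EPTCS 458, 56–75. arXiv:2612.01332.

[3] U. Boker, T. A. Henzinger, J. Otop. The target discounted-sum problem. *LICS 2015*. Revised version: arXiv:2511.22979.

[4] F. Carlson. Über Potenzreihen mit ganzzahligen Koeffizienten. *Math. Z.* 9, 1921.

[5] A. Decomps-Guilloux, M. Grandet-Hugot. Nouvelles caractérisations des nombres de Pisot et de Salem. *Théorie analytique des nombres* 1, exposé 31, 1984–1985.

[6] P. Fatou. Séries trigonométriques et séries de Taylor. *Acta Math.* 30, 1906.

[7] R. Kannan, R. J. Lipton. Polynomial-time algorithm for the orbit problem. *J. ACM* 33(4), 1986.

[8] K. Mahler. On some inequalities for polynomials in several variables. *J. London Math. Soc.* 37, 1962.

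[9] C. Pisot. La répartition modulo 1 et les nombres algébriques. *Ann. Scuola Norm. Sup. Pisa* 7, 1938.

[10] G. Pólya. Über Potenzreihen mit ganzzahligen Koeffizienten. *Math. Ann.* 77, 1916.

[11] A. Rényi. Representations for real numbers and their ergodic properties. *Acta Math. Acad. Sci. Hungar.* 8, 1957.

[12] R. Tang, Y. Zhang, Y. Xia. Stateless affine reachability over the integers is PSPACE-complete. arXiv:2612.48561.
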